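\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
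\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Unconditional moments of moments]{Unconditional moments of moments of primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under GRH, de la Bret\`eche and Fiorilli obtained lower bounds of the expected size for the $s$-th moment, over $\log x\leq T$, of the $n$-th moment of primes in the progressions modulo $q$. We remove GRH for all even $n$, keeping the same constants, and we extend the logarithmic ranges of $s$ and $n$ to $sn\leq\phi(q)$. For even $s$ and slowly decaying averaging weights every $T$ is allowed; in general at most one short interval of values of $T$ is excluded. We deduce $\Omega$-results for every large modulus. They show that the $n$-th moment need not be close to its Gaussian value when $q$ is as large as $(\log\log x)^{\frac n2-\eps}$, which disproves the range conjectured by the same authors.
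\end{abstract}
\maketitle

\section{Introduction}

The variance of primes in residue classes has been studied for sixty years, and on average over large moduli it satisfies unconditional lower bounds of the expected order (see \cite{HS} and the references therein). Higher moments are harder to reach. Hooley evaluated the third moment on average over large moduli~\cite{H98}, and he obtained a Gaussian law under GRH and the hypothesis LI that the non-negative ordinates of the zeros are linearly independent over $\mathbb Q$~\cite{H77}. Leung~\cite{Le} has treated individual moduli close to $x$ under a uniform prime $k$-tuple conjecture.

De la Bret\`eche and Fiorilli~\cite{BF} discovered that LI is not needed for lower bounds. With suitable weights, GRH makes every term in the explicit formula non-negative, so that one may keep only the diagonal. In this way they bounded from below all \emph{moments of moments} for an individual modulus. The same idea applies to short intervals~\cite{BF21,BK} and to the Chebotarev density theorem~\cite{BFJ}, again under a Riemann hypothesis. Unconditional $\Omega$-results are then obtained by treating the failure of GRH separately, as is also done for the variance in~\cite{FM,Ha}. This covers only a positive proportion of moduli, namely the multiples of the conductor of a hypothetical counterexample, and it gives no bound for the moments of moments themselves.

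Here we show that, for even moments, the main theorem of~\cite{BF} holds for all large moduli without GRH. Either the moment is far larger than expected, or the zeros that matter lie in a very thin strip, and positivity survives in such a strip after a slight damping of the average.

We follow the notation of~\cite{BF}, whose statements we quote with the numbering of the arXiv version. For $\delta>0$, let $\cS_\delta$ be the set of non-zero differentiable even functions $\eta:\R\to\R$ such that
\begin{equation}\label{eq:class}
\eta(t),\eta'(t)\ll \e^{-(\frac12+\delta)|t|},\qquad 0\leq\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\delta},
\end{equation}
where $\widehat\eta(\xi)=\int_\R\eta(t)\e^{-2\pi i\xi t}\dd t$. Put
$$\psi_\eta(x,\chi):=\sum_{m\geq1}\frac{\Lambda(m)\chi(m)}{m^{\frac12}}\eta(\log(m/x)),$$
and define $\psi_\eta(x;q,a)$ in the same way with $1_{m\equiv a\,({\rm mod}\ q)}$ in place of $\chi(m)$. With $\chi_0$ the principal character modulo $q$, the $n$-th moment is
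\begin{equation}\label{eq:Mn}
\begin{split}
M_n(x,q;\eta)&:=\frac1{\phi(q)}\sum_{\substack{a\bmod q\\(a,q)=1}}\Big(\psi_\eta(x;q,a)-\frac{\psi_\eta(x,\chi_0)}{\phi(q)}\Big)^n\\
&=\frac1{\phi(q)^n}\sum_{\substack{\chi_1,\dots,\chi_n\neq\chi_0\\ \chi_1\cdots\chi_n=\chi_0}}\prod_{i=1}^n\psi_\eta(x,\chi_i).
\end{split}
\end{equation}
Let $\mu_n$ be the $n$-th moment of the standard Gaussian, write $\log_2=\log\log$, and set
$$\alpha:=\int_\R\eta^2,\quad w_0:=\max_\R\widehat\eta,\quad b(\chi):=\sum_{\rho_\chi}\widehat\eta\Big(\frac{\rho_\chi-\frac12}{2\pi i}\Big)^2,\quad \sigma^2:=\frac1{\phi(q)^2}\sum_{\chi\neq\chi_0}b(\chi),$$
where $\rho_\chi$ runs over the non-trivial zeros of $L(\cdot,\chi)$. By \cite[Proposition 3.2]{BF} we have unconditionally
\begin{equation}\label{eq:b}
b(\chi)=\alpha\log q_\chi+O(1),\qquad \sigma^2=\frac{\alpha\log q+\beta_q}{\phi(q)}+O\Big(\frac{\log q}{\phi(q)^2}\Big),
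\end{equation}
where $q_\chi$ is the conductor of $\chi$ and $\beta_q\ll\log_2q$ is explicit. The expected size of $M_n$ is $\mu_n\sigma^n$. We begin with our $\Omega$-result.

\begin{theorem}\label{th:omega}
Let $\delta>0$, $\eta\in\cS_\delta$, and fix an even $n\geq2$. There is $c>0$ with the following property. For every large enough $q$, every $X\geq1$ and every integer $1\leq k\leq\phi(q)\log q$, there exists $x$ such that $X\leq\log x\leq Xq^{6kn}$ and
$$M_n(x,q;\eta)\geq\sigma^n\bigg(\mu_n+c\Big(\frac k{\phi(q)}\Big)^{\frac12}+c\,\frac{k^{\frac n2}}{\phi(q)}\bigg).$$
\end{theorem}

For $k=1$ the excess over $\mu_n\sigma^n$ has order $(\log q)^{\frac n2}\phi(q)^{-\frac{n+1}2}$, which is the standard deviation of $M_n$ under GRH and LI. In \cite[Theorems 1.1 and 1.2]{BF} the excess is $q^{-\frac{n+1}2-\eps}$, for an ineffective positive proportion of moduli.

According to \cite[Conjecture 1.8]{BF}, for fixed $n$ one should have
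\begin{equation}\label{eq:conj}
M_n(x,q;\eta)=(\mu_n+o(1))\Big(\frac{\alpha\log q}{\phi(q)}\Big)^{\frac n2}
\end{equation}
whenever $(\log_2x)^{1+\eps}\leq q\leq x^{1-\eps}$. The same is conjectured there for $\eta_0(t)=\e^{\frac t2}1_{t\leq0}$, which corresponds to the classical function $\psi(x;q,a)$. Large values of $k$ contradict both assertions.

\begin{cor}\label{cor:false}
Let $\eta\in\cS_\delta\cup\{\eta_0\}$, and fix $A>0$ and an even $n\geq4$. For every large enough $q$ there exists $x\geq\e^{q}$ such that
$$\log_2x\ll\phi(q)^{\frac2n}\log q,\qquad M_n(x,q;\eta)\geq A\Big(\frac{\log q}{\phi(q)}\Big)^{\frac n2}.$$
Hence \eqref{eq:conj} is false in the range $(\log_2x)^{\frac n2-\eps}\leq q\leq x^{1-\eps}$, for any $0<\eps<1$.
\end{cor}

We turn to moments of moments. Let $\cU$ be the set of non-zero continuous even integrable functions $\Phi:\R\to\R$ with $\widehat\Phi\geq0$. The quantity studied in~\cite{BF} is
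$$\cV_{s,n}(T):=\frac1{T\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac tT\Big)\big(M_n(\e^t,q;\eta)-m_n\big)^s\dd t,$$
where $m_n$ is the mean value of $M_n(\e^t,q;\eta)$ over $t\geq0$. Without GRH, this mean value need not exist and the integral may diverge. We therefore center at an explicit constant and cut the integral off. Put
$$m_n^*:=\mu_n\Big(\sigma^2-\frac{nw_0^2}{\phi(q)^2}\Big)^{\frac n2},\qquad \cL:=(sn\log q)^3,$$
$$\cW_{s,n}(T):=\frac1{T\int_0^\infty\Phi}\int_0^{\cL T}\Phi\Big(\frac tT\Big)\big(M_n(\e^t,q;\eta)-m_n^*\big)^s\dd t.$$
Let $\cU^+$ be the set of non-negative $\Phi\in\cU$ with $\int_\R|u|\Phi(u)\dd u<\infty$. We call $\Phi\in\cU^+$ \emph{damped} if it is supported in $[-1,1]$ and $\e^{|u|}\Phi(u)$ belongs to $\cU$. For instance $(1+|u|)^{-3}$ is in $\cU^+$, and $\e^{-|u|}(1-|u|)_+$ is damped. Finally, for $r\geq1$ let
$$\nu_n:=\mu_{2n}-\mu_n^2-\mu_{n+1}^2,\qquad K_{2r,n}:=\mu_{2r}\nu_n^r,$$
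$$K_{2r+1,n}:=\binom{2r+1}3(\mu_{3n}-3\mu_{2n}\mu_n+2\mu_n^3)\mu_{2r-2}\nu_n^{r-1}.$$
Our main result is the following.

\begin{theorem}\label{th:main}
Let $\delta>0$, $\eta\in\cS_\delta$, $\Phi\in\cU^+$, and let $q$ be large enough in terms of these. Let $s,n\geq2$ be such that $sn$ is even and $sn\leq\phi(q)$, and if $s$ is odd assume that $\Phi$ is damped. Then the bound
\begin{equation}\label{eq:main}
\cW_{s,n}(T)\geq\frac{K_{s,n}}{\phi(q)^{\lceil\frac s2\rceil}}\Big(\frac{\alpha\log q-C\log_2q}{\phi(q)}\Big)^{\frac{sn}2}-\frac{(C\log q)^{sn}}{T\phi(q)^s},
\end{equation}
where $C=C(\delta,\eta,\Phi)$, holds in each of the following cases.
\begin{enumerate}
\item If $n$ and $s$ are even, it holds for all $T\geq1$, provided that $\Phi(u)\gg(1+|u|)^{-A}$ for some $A$, or that $sn\geq\log q$.
\item If $n$ is even, it holds for all $T\geq1$ outside at most one interval $[T_0,\cL T_0]$. When $s$ is even, it holds in that interval after dividing the main term by $\cL$.
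\item For any $n$, it holds for all $T\geq1$ such that $\frac1{\cL T}\int_0^{\cL T}M_2(\e^t,q;\eta)\dd t\leq q$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The main term and the error term in \eqref{eq:main} are those of \cite[Theorem 1.3]{BF}, where GRH is assumed and $n\leq\log q/\log_2q$, $\lfloor s/2\rfloor\leq\log q$. Under GRH the condition in (3) always holds, and we also obtain \eqref{eq:main} for $\cV_{s,n}(T)$ itself and all $\Phi\in\cU$ (Remark~\ref{rem:GRH}).
\item Under GRH and LI, $m_n-m_n^*\ll_n\sigma^n/(\phi(q)\log q)$ is negligible (Section~\ref{sec:LI}). By \cite[Theorem 1.7]{BF}, the constant $K_{s,n}$ is then optimal for fixed $s$ and $n$.
\item We have not been able to remove the exceptional interval for every $\Phi$, nor to remove the condition in (3) for odd $n$. The difficulty in the latter case is that an odd moment does not control the variance.
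\end{enumerate}
\end{remark}

For fixed $n$ we can treat all even $s$, up to a factor $c^s$. Put
$$\Delta_n(q,s):=\sigma^n\bigg(\Big(\frac k{\phi(q)}\Big)^{\frac12}+\frac{k^{\frac n2}}{\phi(q)}\bigg),\qquad k:=\min(s,\phi(q)\log q).$$

\begin{theorem}\label{th:all}
Let $\delta>0$, $\eta\in\cS_\delta$, let $\Phi\in\cU^+$ satisfy $\Phi(u)\gg(1+|u|)^{-A}$, and fix an even $n\geq2$. Uniformly for large $q$, even $s\geq2$ and $T\geq q^{sn}$, we have
$$\cW_{s,n}(T)^{\frac1s}\gg\Delta_n(q,s).$$
Under GRH and LI, we also have $\limsup_{T\to\infty}\cW_{s,n}(T)^{\frac1s}\ll\Delta_n(q,s)$.
\end{theorem}

Thus for $n\geq4$ the moments stop growing at the Gaussian rate at $s\asymp\phi(q)^{\frac1{n-1}}$. Under GRH and LI, Markov's inequality shows that the $t$ with $|M_n(\e^t,q;\eta)-m_n|>\eps\sigma^n$ have upper density at most $\exp(-c_\eps\phi(q)^{\frac2n})$; the proof of the upper bound applies to odd $n$ as well. Following the heuristic of~\cite{F}, we propose the following correction.

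\begin{conjecture}
For fixed $n\geq2$, \eqref{eq:conj} holds in the range $(\log_2x)^{\frac n2+\eps}\leq q\leq x^{1-\eps}$.
\end{conjecture}

The use of positivity and of pairings in arrays of characters comes from~\cite{BF}. That a small error term constrains the zeros is a principle due to Tur\'an~\cite{Tu}, developed by Pintz and by Schlage-Puchta (see~\cite{SP}). Since $\widehat\eta$ may vanish, we use the maximum principle in place of power sums. Kernels whose Fourier transform has non-negative real part in a strip go back to Odlyzko and Poitou~\cite{Po} and to Tsang~\cite{Ts}, and they were applied to zeros in a narrow box in~\cite{BGST}. The Riemann hypothesis has recently been removed from Montgomery's pair correlation argument by a different method~\cite{AF,La}, which we do not use.

\section{The explicit formula in a finite range}\label{sec:explicit}

In this section we show that a weak bound for $\psi_\eta(\e^t,\chi)$ on $[0,U]$ lets us discard all zeros that are not very close to the critical line. From now on we assume, as we may, that $\delta\leq1$. Constants depend only on $\delta$, $\eta$ and, where it appears, $\Phi$, unless otherwise indicated, and $q$ is large in terms of these. We abbreviate $\phi(q)$ to $\phi$ and $M_n(\e^t,q;\eta)$ to $M_n(t)$.

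Let $f(z):=\int_\R\eta(t)\e^{zt}\dd t$. This function is even and holomorphic for $|\Re z|<\frac12+\delta$, and $f(i\gamma)=\widehat\eta(\gamma/2\pi)\geq0$. For $\chi\neq\chi_0$, let $\cZ(\chi)$ be the multiset of the numbers $z=\rho_\chi-\frac12$. It has $O(\log(q(|\gamma|+2)))$ elements with $|\Im z-\gamma|\leq1$, and
\begin{equation}\label{eq:sym}
\cZ(\overline\chi)=\overline{\cZ(\chi)}=-\cZ(\chi).
\end{equation}
For $t\geq0$, the explicit formula \cite[Lemma 2.2]{BF} states unconditionally that
\begin{equation}\label{eq:explicit}
\psi_\eta(\e^t,\chi)=-Z(t,\chi)+O(\e^{-\frac t2}\log q),\qquad Z(t,\chi):=\lim_{H\to\infty}\sum_{\substack{z\in\cZ(\chi)\\|\Im z|\leq H}}f(z)\e^{zt}.
\end{equation}

\begin{lemma}\label{lem:f}
We have $f(z)\ll(1+|z|)^{-1}$ for $|\Re z|\leq a:=\frac{1+\delta}2$. Moreover, there is $y_0>0$ such that for $z=y+i\gamma$ with $|y|\leq y_0$,
$$f(z),f'(z)\ll g(\gamma):=(|\gamma|+2)^{-1}(\log(|\gamma|+2))^{-2-\frac\delta2}.$$
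\end{lemma}

\begin{proof}
The first bound follows from integration by parts. The imaginary axis cuts the disc $|z-i\gamma|\leq\frac12$ into two half-discs, and on their common diameter we have the stronger bound \eqref{eq:class}. If $y_0$ is small, the diameter has harmonic measure at least $(2+\frac\delta2)/(2+\delta)$ at every point within $2y_0$ of $i\gamma$. The two-constants theorem gives $f\ll g(\gamma)$ at these points, and Cauchy's formula gives the bound for $f'$.
\end{proof}

Note that $\sum_{z\in\cZ(\chi)}g(\Im z)\ll\log q$. The next proposition is our substitute for GRH.

\begin{proposition}\label{prop:local}
There are constants $c_1,C_1>0$ with the following property. Let $N\geq2$, $B\geq\max(q,N^2)$, $U\geq C_1$, and assume that $\frac1U\int_0^U|\psi_\eta(\e^t,\chi)|\dd t\leq B$ for all $\chi\neq\chi_0$. Then there are multisets $\cZ'(\chi)\subset\cZ(\chi)$, with the symmetries \eqref{eq:sym}, whose elements satisfy
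$$|\Im z|\leq B^{4N},\qquad|\Re z|\leq\frac{C_1N\log B}U,$$
and such that for $0\leq t_0\leq c_1U/N$,
$$\Big\|Z(t,\chi)-\sum_{z\in\cZ'(\chi)}f(z)\e^{zt}\Big\|_{L^N[t_0,t_0+1]}\ll\frac1B,\qquad b(\chi)-\sum_{z\in\cZ'(\chi)}f(z)^2\ll\frac1B.$$
\end{proposition}

\begin{proof}
Put $u(t):=\psi_\eta(\e^t,\chi)$. By \eqref{eq:class}, $u(t)\ll\e^{\frac t2}$ for $t\geq0$ and $u(t)\ll\e^{(\frac12+\delta)t}$ for $t\leq0$. For $0<\Re z<\frac12+\delta$ define
$$R(z):=-f(z)\frac{L'}L(\tfrac12+z,\chi)-\int_{-\infty}^Uu(t)\e^{-zt}\dd t.$$
The poles of $R$ are simple, and each $\zeta\in\cZ(\chi)$ contributes $-f(\zeta)$ to the residue at $\zeta$. For $\Re z\leq a$ the integral is $O(BU)$. On the line $\Re z=a$, termwise integration gives
\begin{equation}\label{eq:right}
R(z)=\int_U^\infty u(t)\e^{-zt}\dd t\ll\e^{-\delta U/2}.
\end{equation}

We first propagate \eqref{eq:right} to the left. For $j\in\mathbb Z$ let $\ell_j:=\log(B(|j|+2))$, and let $\cN_j$ be the multiset of $\zeta\in\cZ(\chi)\cup\cZ(\overline\chi)$ with $\Re\zeta>0$ and $|\Im\zeta-j|\leq5$. Thus $|\cN_j|\ll\ell_j$. The product
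$$P_j(z):=\prod_{\zeta\in\cN_j}\frac{z-\zeta}{z+\overline\zeta}$$
has modulus at most $1$ for $\Re z>0$, and $P_jR$ is holomorphic on the rectangle $1/U\leq\Re z\leq a$, $|\Im z-j|\leq\pi$. There we have \cite[Lemma 12.6]{MV}
$$\frac{L'}L(\tfrac12+z,\chi)=\sum_{\substack{\zeta\in\cZ(\chi)\\|\Im(\zeta-z)|\leq1}}\frac1{z-\zeta}+O(\ell_j),$$
the Euler factors at primes dividing $q$ contributing $O(\log q)$. Each term satisfies $|P_j(z)/(z-\zeta)|\leq U$, whether $\Re\zeta>0$ or not. Hence $P_jR\ll BU\ell_j$ on the rectangle. The harmonic function
$$h(z):=\frac{\sinh\big(\frac12(\Re z-\frac1U)\big)}{\sinh\big(\frac12(a-\frac1U)\big)}\cos\Big(\frac{\Im z-j}2\Big)$$
vanishes on three sides and is at most $1$ on the right side. For $|\Im z-j|\leq2$ it is at least $\frac12(\Re z-\frac1U)$. By \eqref{eq:right} and the maximum principle for $\log|P_jR|+\frac12\delta Uh$,
\begin{equation}\label{eq:PR}
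P_j(z)R(z)\ll BU\ell_j\,\e^{-\frac14\delta U\Re z}\qquad(1/U\leq\Re z\leq a,\ |\Im z-j|\leq2).
\end{equation}

Next we find contours on which $P_j$ is not too small. Let $A\geq1$ be a large constant. The mean value of $\log\frac{v+y}{|v-y|}$ over $v\in[v_0,2v_0]$ is bounded uniformly in $y,v_0>0$. By averaging logarithms we can thus choose $v_j\in[A\ell_j/U,2A\ell_j/U]$ and $\tau_j\in(j,j+1)$ such that
$$\prod_{\zeta\in\cN_j}\frac{|v_j-\Re\zeta|}{v_j+\Re\zeta}\geq\e^{-O(\ell_j)},\qquad\prod_{\zeta\in\cN_j\cup\cN_{j+1}}\min(1,|\tau_j-\Im\zeta|)\geq\e^{-O(\ell_j)},$$
with implied constants independent of $A$. We may assume that no zero has ordinate $\tau_j$, that $v_{-j}=v_j$ and $\tau_{-1-j}=-\tau_j$, and that the same choices are made for $\chi$ and $\overline\chi$. Let $D_j$ be the intersection of the half-strip $\Re z>v_j$, $\tau_{j-1}<\Im z<\tau_j$ with the union of the discs $|z-\zeta|<\frac\delta2\Re\zeta$ for $\zeta\in\cN_j$. It contains all the zeros in this half-strip, and \eqref{eq:PR} holds on its closure. Outside the discs, every factor of $P_j$ has modulus at least $\delta/5$. On the three sides of the half-strip we use the choice of $v_j,\tau_{j-1},\tau_j$. It follows that $|P_j|\geq\e^{-O(\ell_j)}$ on $\partial D_j$.

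The boundary $\partial D_j$ is covered by the circles and by at most three chords of each disc. The pieces coming from $\zeta$ have length $O(\Re\zeta)$, and $\Re z\asymp\Re\zeta$ on them. For $t\leq\delta U/8$, the residue theorem therefore gives
\begin{align*}
\sum_{\zeta\in\cZ(\chi)\cap D_j}f(\zeta)\e^{\zeta t}&=-\frac1{2\pi i}\int_{\partial D_j}R(z)\e^{zt}\dd z\\
&\ll\e^{O(\ell_j)}\sup_{v\geq A\ell_j}v\e^{-\delta v/8}\ll\frac1{B(|j|+2)^2},
\end{align*}
once $A$ is large enough. The same holds with the bounded function $f(z)$ in place of $\e^{zt}$. The symmetry $\zeta\mapsto-\overline\zeta$ of $\cZ(\chi)$ gives the same bounds, for $t\geq-\delta U/8$, for the zeros with $\Re\zeta<-v_j$ and $\tau_{j-1}<\Im\zeta<\tau_j$. We delete all these zeros, for all $j$. This changes $b(\chi)$, and $Z(t,\chi)$ for $|t|\leq\delta U/8$, by $O(1/B)$. The remaining zeros satisfy
\begin{equation}\label{eq:thin}
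\Re z\ll\frac{\log(B(|\Im z|+2))}U.
\end{equation}

Let $\cZ'(\chi)$ consist of the remaining zeros with $|\Im z|\leq B^{4N}$. The higher ones contribute $O(1/B)$ to $b(\chi)$ by Lemma~\ref{lem:f}. If $c_1$ is small, \eqref{eq:thin} shows that they satisfy $|\e^{zt_0}|\leq|\Im z|^{\frac1{4N}}$. So the sum $a_j$ of $|f(z)\e^{zt_0}|$ over those with $j\leq\Im z<j+1$ is $O(N|j|^{-1+\frac1{2N}})$. Multiply their contribution to $Z(t_0+v,\chi)$, truncated at any height, by a fixed smooth compactly supported function of $v$ equal to $1$ on $[0,1]$. The product has Fourier transform $O(\sum_ja_j(1+|2\pi\xi-j|)^{-2})$. By the Hausdorff--Young inequality, its $L^N$ norm is
$$\ll\Big(\sum_ja_j^{\frac N{N-1}}\Big)^{\frac{N-1}N}\ll N^2(B^{4N})^{-\frac1{2N}}\leq\frac1B.$$
Fatou's lemma completes the proof.
\end{proof}

With a suitably small constant $c_2>0$, we introduce the following variance bound.

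\medskip
\noindent\textbf{Hypothesis VB$(U)$.} \emph{We have $\frac1U\int_{c_2U}^UM_2(t)\dd t\leq q$.}
\medskip

\begin{cor}\label{cor:VB}
If $U$ exceeds a suitable constant and {\rm VB}$(U)$ holds, then for all $\chi\neq\chi_0$ we have $\frac1U\int_0^U|\psi_\eta(\e^t,\chi)|\dd t\leq q^2$.
\end{cor}

\begin{proof}
Let $B$ be the largest of these mean values, and suppose that $B>q^2$. By \eqref{eq:Mn} we have $|\psi_\eta(\e^t,\chi)|^2\leq\phi^2M_2(t)$, so the range $t\geq c_2U$ contributes at most $q^{\frac32}$ to $B$. Apply Proposition~\ref{prop:local} with $N=2$. If $c_2$ is small and $U$ is large, then for $0\leq t\leq c_2U+1$,
$$\sum_{z\in\cZ'(\chi)}|f(z)\e^{zt}|\ll(\log B)^2B^{2C_1t/U}\ll B^{\frac12}.$$
By \eqref{eq:explicit} we deduce that $B\leq q^{\frac32}+O(B^{\frac12})$, which is impossible for large $q$.
\end{proof}

\section{The probabilistic model}\label{sec:model}

The zeros retained in Section~\ref{sec:explicit} depend on $U$. We therefore estimate the diagonal terms in a setting that only records the properties we need.

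\begin{definition}
An \emph{admissible system} is a countable set $\cA$ with an involution $\lambda\mapsto\lambda^*$, non-principal characters $\chi_\lambda$ modulo $q$ and weights $w_\lambda\in[0,w_0]$, such that $\chi_{\lambda^*}=\overline{\chi_\lambda}$, $w_{\lambda^*}=w_\lambda$, and for all $\chi\neq\chi_0$,
$$\sum_{\chi_\lambda=\chi}w_\lambda\ll\log q,\qquad b_\chi:=\sum_{\chi_\lambda=\chi}w_\lambda^2=b(\chi)+O(1).$$
\end{definition}

Put $b_{\chi_0}:=0$, $b_+:=\max_\chi b_\chi$, $\Sigma:=\sum_\chi b_\chi$ and $\theta:=\log_2q/\log q$. By \eqref{eq:b},
\begin{equation}\label{eq:bplus}
b_+=(1+O(\theta))\alpha\log q,\qquad\Sigma=(1+O(\theta))\phi b_+.
\end{equation}
The weight of a tuple of elements of $\cA$ is the product of their weights. A tuple is \emph{paired} if its entries can be grouped into couples $(\lambda,\lambda^*)$. A \emph{row} is a tuple $(\lambda_1,\dots,\lambda_n)$ with $\chi_{\lambda_1}\cdots\chi_{\lambda_n}=\chi_0$, and an \emph{array} is a sequence of $s$ rows. We always write $N:=sn$.

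Let $\xi_\lambda$ be uniform on the unit circle if $\lambda\neq\lambda^*$ and on $\{\pm1\}$ otherwise, with $\xi_{\lambda^*}=\overline{\xi_\lambda}$, and independently for distinct orbits $\{\lambda,\lambda^*\}$. Define the real random variable $H_n$ and its centered moments by
$$H_n:=\frac1{\phi^n}\sum_{\text{rows}}\prod_{i=1}^nw_{\lambda_i}\xi_{\lambda_i},\qquad\V_{s,n}(\cA):=\E\big[(H_n-\E[H_n])^s\big].$$
A product of the $\xi_\lambda$ is identically $1$ if the corresponding tuple is paired, and it has mean zero otherwise. Hence $\phi^n\E[H_n]$ is the total weight of the paired rows, and $\phi^N\V_{s,n}(\cA)$ is the total weight of the paired arrays having no paired row. In particular $\V_{s,n}(\cA)\geq0$.

\begin{lemma}\label{lem:mean}
For $2\leq n\leq\phi$ we have
$$m_n(\cA):=\mu_n\phi^{-n}(\Sigma-nw_0^2)^{\frac n2}\leq\E[H_n]\leq\mu_n\phi^{-n}\Sigma^{\frac n2}.$$
\end{lemma}

\begin{proof}
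Every paired row arises by choosing one of the $\mu_n$ perfect matchings of its entries and then $n/2$ couples. This gives the upper bound. If the couples are taken in distinct orbits, each row arises at most once. Since an orbit contributes at most $2w_0^2$ to $\Sigma$, the lower bound follows.
\end{proof}

In~\cite{BF} only arrays whose couples have distinct characters are kept. We allow repetitions and control them by Jensen's inequality.

\begin{proposition}\label{prop:count}
For all $s,n\geq2$ with $N=sn$ even, we have
$$\V_{s,n}(\cA)\geq\frac{K_{s,n}}{\phi^{\lceil\frac s2\rceil}}\Big(\frac{\alpha\log q}\phi\Big)^{\frac N2}\exp\Big(-O\Big(N\theta+\frac{N^2}{\phi\log q}\Big)\Big).$$
\end{proposition}

\begin{proof}
A perfect matching of the $N$ cells of an array defines a multigraph whose vertices are the $s$ rows. We keep the matchings for which this graph has no bridge and every component has two vertices, except for one component with three vertices when $s$ is odd. Of the $\mu_{2n}$ matchings of two rows, $\mu_n^2$ have no edge between the rows and $\mu_{n+1}^2$ have exactly one, which leaves $\nu_n$. If $s$ is odd then $n$ is even, so there are no bridges, and three rows have $\mu_{3n}-3\mu_{2n}\mu_n+2\mu_n^3$ connected matchings. Thus we keep $K_{s,n}$ matchings.

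Fix one of them and orient its edges. To label an edge by $\lambda$ is to write $\lambda$ in its first cell and $\lambda^*$ in its second. Choose a spanning tree in each component. There are $\lceil s/2\rceil$ tree edges, and we call the other edges free. The conditions on the rows say exactly that the character of each tree edge is a prescribed product of the characters of the free edges. In this product each free edge crossing the associated cut has exponent $\pm1$, and there is such an edge since there is no bridge.

We label the edges at random. The free edges are labelled independently, $\lambda$ being chosen with probability $w_\lambda^2/\Sigma$. Then each tree edge, independently, receives a label $\lambda$ of the prescribed character with probability $w_\lambda^2/b_+$, and it \emph{fails} with the remaining probability. Distinct components are independent, and each array compatible with the matching is produced with probability equal to its weight divided by
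$$Q:=\Sigma^{\frac N2-\lceil\frac s2\rceil}b_+^{\lceil\frac s2\rceil}.$$

The character of any edge takes a given value with probability at most $b_+/\Sigma$, as we see by conditioning on all free edges but one. So a tree edge fails with probability at most
$$\frac{b_+}\Sigma\sum_\chi\Big(1-\frac{b_\chi}{b_+}\Big)=\frac{\phi b_+}\Sigma-1\ll\theta.$$
Every row meets a tree edge. Given all other labels, at most one label of that edge makes the row paired, so the row is paired with probability at most $w_0^2/b_+$. Call a component \emph{good} if it has no failure and no paired row. Each component is good with probability $1-O(\theta)\geq\frac12$. Let $G$ be the event that all are good.

Let $D$ be the number of pairs of edges whose labels lie in the same orbit. At most $N$ pairs lie in one component and include a tree edge, and each is counted with probability at most $2w_0^2/b_+$. For any other pair the two labels are independent, and the probability is at most $2w_0^2/\Sigma$. Conditioning on $G$ multiplies these probabilities by at most $4$, whence
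\begin{equation}\label{eq:D}
\E[D\mid G]\ll\frac N{\log q}+\frac{N^2}{\phi\log q}.
\end{equation}
The cells occupied by $k$ couples from one orbit can be matched in at most $(2k-1)!!\leq3^{\binom k2}$ ways. So an array is compatible with at most $3^D$ matchings. Summing over the matchings that we kept and applying Jensen's inequality, we get
$$\phi^N\V_{s,n}(\cA)\geq\sum_{\text{matchings}}Q\,\mathbb P(G)\,\E[3^{-D}\mid G]\geq\sum_{\text{matchings}}Q\,\mathbb P(G)\,3^{-\E[D\mid G]}.$$
We conclude by \eqref{eq:bplus} and \eqref{eq:D}.
\end{proof}

For large $s$ we obtain a better bound by testing $H_n$ against a Riesz product, as is classical for lacunary series.

\begin{proposition}\label{prop:riesz}
Fix $n\geq2$. For $q$ large in terms of $n$ and all even $s\geq2$, we have $\V_{s,n}(\cA)^{\frac1s}\gg_n\Delta_n(q,s)$.
\end{proposition}

\begin{proof}
By H\"older's inequality we may assume that $s\leq\phi\log q$. Proposition~\ref{prop:count} then gives $\V_{s,n}(\cA)^{\frac1s}\gg_n\sigma^n(s/\phi)^{\frac12}$. Next, put
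$$h:=\frac1{2w_0}\Big(\frac s{\phi\log q}\Big)^{\frac12},\qquad\Pi:=\prod_{\text{orbits }o}\Big(1+h\sum_{\lambda\in o}w_\lambda\xi_\lambda\Big).$$
Then $\Pi\geq0$, $\E[\Pi]=1$ and $\E[\Pi^2]\leq\e^{h^2\Sigma}$. By interpolation, $\|\Pi\|_{s/(s-1)}\leq\e^{h^2\Sigma/s}\ll1$. Both $\Pi$ and $H_n-\E[H_n]$ have non-negative coefficients in the $\xi_\lambda$. Keeping only the rows whose entries lie in distinct orbits, which we indicate by a dash, we find that
$$\V_{s,n}(\cA)^{\frac1s}\gg\E\big[(H_n-\E[H_n])\Pi\big]\geq\frac{h^n}{\phi^n}\sideset{}{'}\sum_{\text{rows}}w_{\lambda_1}^2\cdots w_{\lambda_n}^2.$$
Apply the random labelling above to two vertices joined by $n$ edges. With probability at least $\frac12$ there is no failure and $D=0$. So the last sum is at least $\frac12\Sigma^{n-1}b_+$, and the right hand side is $\gg_n\sigma^ns^{\frac n2}/\phi$.
\end{proof}

\section{Higher moments of moments}\label{sec:higher}

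We now compare the primes with the model, and we prove Theorem~\ref{th:main} and the first part of Theorem~\ref{th:all}. We write $E_s:=(C_3\log q)^{sn}\phi^{-s}$, where $C_3$ and the constant $C_2$ below are large enough.

\begin{proposition}\label{prop:transfer}
Let $s\geq1$, $2\leq n\leq\phi$ and $S\geq1$, and assume {\rm VB}$(U)$ for some
$$U\geq C_2N^3(S+\log q)\log q.$$
Let $W(t)=W_0(t)\e^{-|t|/S}$, where $W_0\in\cU$ is supported in $[-S,S]$ and $0\leq W_0\leq1$. Then there is an admissible system $\cA$ such that
$$(-1)^N\int_0^\infty W(t)(M_n(t)-m_n^*)^s\dd t\geq\V_{s,n}(\cA)\int_0^\infty W-E_s(1+Sq^{-2N}).$$
Moreover, $\int_j^{j+1}|M_n(t)-m_n^*|^s\dd t\leq E_s$ for all integers $0\leq j\leq S$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:VB} we may apply Proposition~\ref{prop:local} with $B=q^{2N}$. If $C_2$ is large, then $S\leq c_1U/N$, and the elements of $\cZ'(\chi)$ satisfy
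$$|\Re z|\leq\kappa:=\frac1{N(S+\log q)}.$$
Let $\cA$ index the pairs $(\chi_\lambda,z_\lambda)$ with $z_\lambda\in\cZ'(\chi_\lambda)$, counted with multiplicity. Let the involution correspond to $(\chi,z)\mapsto(\overline\chi,-z)$, and put $w_\lambda:=f(i\Im z_\lambda)$. Lemma~\ref{lem:f} gives $f(z_\lambda)-w_\lambda\ll\kappa g(\Im z_\lambda)$. Hence
\begin{equation}\label{eq:bchi}
b_\chi=b(\chi)+O(\kappa\log q+q^{-2N}),
\end{equation}
and $\cA$ is admissible. Define
$$Z_\cA(t,\chi):=\sum_{\chi_\lambda=\chi}w_\lambda\e^{z_\lambda t},\qquad F(t):=\frac1{\phi^n}\sum_{\text{rows}}\prod_{i=1}^nw_{\lambda_i}\e^{z_{\lambda_i}t}.$$
By \eqref{eq:sym}, $F$ is real and even.

Let $0\leq j\leq S$ and $\eps_j:=\e^{-\frac j2}+\kappa+q^{-2N}$. On $[j,j+1]$ we have $\e^{z_\lambda t}\ll1$ and so $Z_\cA(t,\chi)\ll\log q$. By \eqref{eq:explicit} and Proposition~\ref{prop:local},
$$\|\psi_\eta(\e^t,\chi)+Z_\cA(t,\chi)\|_{L^N[j,j+1]}\ll\eps_j\log q.$$
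The sum over characters in \eqref{eq:Mn} has at most $\phi^{n-1}$ terms. By H\"older's inequality there is a constant $C'$ such that, in $L^s[j,j+1]$,
$$\|M_n\|,\ \|F\|\leq\frac{(C'\log q)^n}\phi,\qquad\|(-1)^nM_n-F\|\leq\eps_j\frac{(C'\log q)^n}\phi.$$
The same bounds hold for $m_n^*$, $m_n(\cA)$ and their difference. Indeed both vanish for odd $n$, and for even $n$ we use \eqref{eq:bchi} and $\mu_n\leq n^{\frac n2-1}\leq\phi^{\frac n2-1}$. This proves the last assertion of the proposition. Applying H\"older's inequality again and summing over $j$, we obtain
$$\int_0^S\big|(-1)^N(M_n(t)-m_n^*)^s-(F(t)-m_n(\cA))^s\big|\dd t\leq E_s(1+Sq^{-2N}).$$

It remains to use positivity. Since $z_{\lambda^*}=-z_\lambda$, the zeros in a paired tuple add up to exactly $0$, whether or not they lie on the critical line. So the paired rows contribute the constant $\E[H_n]$ to $F$, and this is at least $m_n(\cA)$ by Lemma~\ref{lem:mean}. Therefore
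$$(F(t)-m_n(\cA))^s=\sum_\omega c_\omega\e^{\omega t},\qquad c_\omega\geq0,\quad c_0\geq\V_{s,n}(\cA),\quad|\Re\omega|\leq N\kappa\leq\frac1S,$$
the sum being finite. For $\omega=y+i\gamma$ we have
$$\Re\int_\R W(t)\e^{\omega t}\dd t=\frac12\int_\R W_0(t)\big(\e^{-(\frac1S-y)|t|}+\e^{-(\frac1S+y)|t|}\big)\cos(\gamma t)\dd t\geq0,$$
because a product of positive definite functions is positive definite. As $F$ is real and even, we deduce that $\int_0^\infty W\cdot(F-m_n(\cA))^s\geq c_0\int_0^\infty W$.
\end{proof}

When $n$ is even, the failure of the variance bound is even more favourable.

\begin{lemma}\label{lem:fail}
If $n\leq\phi$ is even and {\rm VB}$(U)$ fails, then $\frac1U\int_0^U(M_n(t)-m_n^*)_+^s\dd t\geq2^{-s}q^{\frac N2}$.
\end{lemma}

\begin{proof}
We have $M_n\geq M_2^{n/2}$ and $0\leq m_n^*\leq(2\alpha\log q)^{\frac n2}\leq\frac12q^{\frac n2}$. Apply Jensen's inequality to the convex increasing function $y\mapsto(y^{\frac n2}-m_n^*)_+^s$.
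\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Normalize $\Phi(0)=1$, so that $\Phi\leq1$, and fix $u_0\in(0,1]$ with $\Phi\geq\frac12$ on $[0,u_0]$. Let $\cM$ be the main term in \eqref{eq:main}. Since $N\leq\phi$, Proposition~\ref{prop:count} gives $\V_{s,n}(\cA)\geq\cM$ if $C$ is large. Enlarging $C$ absorbs any further factor $\e^{-O(N\theta)}$. From $1\leq K_{s,n}\leq\mu_N\leq\phi^{\frac N2}$ we get
$$q^{-N}\leq\cM\leq(\alpha\log q)^{\frac N2}.$$
In particular $E_sq^{-2N}\log q\leq\cM/q$.

We claim that \eqref{eq:main} holds if VB$(U)$ holds for some $U\geq u_0\cL T$. For odd $s$, apply Proposition~\ref{prop:transfer} with $S=T$ and $W(t)=\Phi(t/T)$. For even $s$, apply it with $S=T\log q$ and $W_0(t)=\Phi(t/T)(1-|t|/S)_+$. Then
$$W(t)\leq\Phi\Big(\frac tT\Big)1_{|t|\leq\cL T},\qquad\int_0^\infty W=\Big(1+O\Big(\frac1{\log q}\Big)\Big)T\int_0^\infty\Phi,$$
and the integrand is non-negative. In both cases the claim follows. It contains~(3).

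Now let $n$ be even. If VB$(u_0T)$ fails, then Lemma~\ref{lem:fail} and the bound $M_n\geq0$ give, for some $c>0$,
$$\cW_{s,n}(T)\geq c\,2^{-s}q^{\frac N2}-(m_n^*)^s\geq\cM.$$
So if \eqref{eq:main} is false at $T$, then VB$(u_0T)$ holds, and by the claim \eqref{eq:main} is true on $[1,T/\cL]$. Any two exceptional values of $T$ thus have ratio less than $\cL$. This is the first assertion of~(2).

Let $s$ be even as well, and let $T$ be exceptional. If $T\geq\cL$, apply Proposition~\ref{prop:transfer} with $U=u_0T$, $S=T(\log q)/\cL$ and $W_0(t)=(1-|t|/S)_+$. Since $W(t)\leq2\Phi(t/T)$ and $\int_0^\infty W=S/\e$, we get $\cW_{s,n}(T)\geq\cM/\cL-O(E_s/T)$. For $T<\cL$ this bound is trivial, because $K_{s,n}\leq(s(2n)^n)^{\frac s2}$ and $sn^n\leq n\phi^{n-1}$ imply that $\cM\leq E_s$. This proves~(2).

If $N\geq\log q$, then $\log\cL\leq6\log N\leq6N\theta$, so the factor $\cL$ can be absorbed in $\cM$. Finally, suppose that $\Phi(u)\gg(1+|u|)^{-A}$. If VB$(\cL T)$ holds we use the claim. Otherwise Lemma~\ref{lem:fail} gives
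\begin{equation}\label{eq:huge}
\cW_{s,n}(T)\geq c\,\cL^{-A}2^{-s}q^{\frac N2}\geq q^{\frac N3},
\end{equation}
which exceeds $\cM$. This proves~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}, first part]
The bound \eqref{eq:huge} does not require $N\leq\phi$, and $\Delta_n(q,s)\leq q^{\frac n3}$. So we may assume VB$(\cL T)$. With the weight used in the claim above,
$$\cW_{s,n}(T)\geq\tfrac12\V_{s,n}(\cA)-O(E_sq^{-N})$$
for $T\geq q^N$. Since $\Delta_n(q,2)\geq\phi^{-\frac n2-1}$, we have for all $s\geq1$
\begin{equation}\label{eq:small}
E_sq^{-sn}\leq\big(q^{-\frac12}\Delta_n(q,2)\big)^s.
\end{equation}
We conclude by Proposition~\ref{prop:riesz}.
\end{proof}

\begin{remark}\label{rem:GRH}
Assume GRH, and let $\cA$ consist of all the zeros, with $w_\lambda=f(z_\lambda)$. By \cite[Lemmas 6.1 and 6.2]{BF}, for any $\Phi\in\cU$ and up to $O(E_s/T)$, the quantity $(-1)^N\cV_{s,n}(T)$ is at least $\phi^{-N}$ times the weight of the arrays whose zeros have sum $0$ while no row has sum $0$. To obtain \eqref{eq:main} for $\cV_{s,n}(T)$, it is thus enough to check that, in the proof of Proposition~\ref{prop:count}, a given row has sum $0$ with probability $O(1/\log q)$.

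The row lies on the cycle which some free edge closes in the tree. Fix the labels of all edges off this cycle. The two entries $\lambda,\lambda'$ which the cycle puts in the row then have a prescribed product of characters, and they take given values with probability at most $w_\lambda^2w_{\lambda'}^2/(\Sigma b_+)$. By \cite[Lemma 3.6]{BF}, the sum of $w_\lambda^2w_{\lambda'}^2$ over the pairs with prescribed $\chi_\lambda\chi_{\lambda'}$ and $z_\lambda+z_{\lambda'}$ is uniformly $O(\phi\log q)$. This gives the required bound.
\end{remark}

\section{Large values for every modulus}\label{sec:large}

In this section we deduce Theorem~\ref{th:omega} and Corollary~\ref{cor:false}. An even moment gives the size of the deviation, and the next odd moment gives its sign. Constants may now depend on $n$.

\begin{proof}[Proof of Theorem~\ref{th:omega}]
Put $N=(2k+1)n$, $S=Xq^N$, $U=Sq^N\leq Xq^{6kn}$ and $\Delta=\Delta_n(q,2k)$. If VB$(U)$ fails, then $M_n(t)\geq M_2(t)^{\frac n2}>q^{\frac n2}$ for some $t\in[c_2U,U]\subset[X,U]$, and we are done.

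Assume VB$(U)$, and put $Y(t):=(-1)^n(M_n(t)-m_n^*)$. Let $\langle\cdot\rangle$ denote the mean over $[0,S]$ with respect to $(1-t/S)\e^{-t/S}\dd t$. We apply Proposition~\ref{prop:transfer} with $s=2k$ and with $s=2k+1$. By \eqref{eq:small} and Proposition~\ref{prop:riesz}, there is $c>0$ such that
$$\langle Y^{2k}\rangle\geq(c\Delta)^{2k},\qquad\langle Y^{2k+1}\rangle\geq-O\big((q^{-\frac12}\Delta)^{2k+1}\big).$$
By H\"older's inequality,
$$2\langle Y_+^{2k+1}\rangle=\langle|Y|^{2k+1}\rangle+\langle Y^{2k+1}\rangle\geq\tfrac12(c\Delta)^{2k+1}.$$
By the last assertion of Proposition~\ref{prop:transfer}, the range $t\leq X$ contributes only $O(XE_{2k+1}/S)$, which is negligible by \eqref{eq:small}. Hence $Y(t)\geq c\Delta/2$ for some $t\in[X,S]$. The theorem follows, since $m_n^*=\mu_n\sigma^n+O(\sigma^n/\phi)$ and $\sigma^n/\phi\leq\phi^{-\frac12}\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
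For $\eta\in\cS_\delta$, take $X=q+1$ and $k=\lceil(A'\phi)^{\frac2n}\rceil$ in Theorem~\ref{th:omega}, with $A'$ large in terms of $A$.

For $\eta_0$, choose a smooth $\eta\in\cS_\delta$ supported in $[-1,1]$. Write $\mathcal E_\eta(t,a)$ for the expression in parentheses in \eqref{eq:Mn}, at $x=\e^t$. Partial summation gives
$$\mathcal E_\eta(t,a)=\int_{-1}^1\big(\tfrac12\eta(v)-\eta'(v)\big)\mathcal E_{\eta_0}(t+v,a)\dd v.$$
By Minkowski's inequality, $M_n(\e^t,q;\eta)\ll\sup_{|v|\leq1}M_n(\e^{t+v},q;\eta_0)$. So the result for $\eta$, with a larger $A$, implies the result for $\eta_0$.
\end{proof}

\begin{remark}
Under VB$(U)$ the parity of $n$ played no role. So for odd $n\geq3$ and $\eta\in\cS_\delta$, there is an $x$ in the range of Corollary~\ref{cor:false} at which either $M_2>q$ or $M_n\leq-A(\log q/\phi)^{\frac n2}$. Under GRH the first alternative is impossible.
\end{remark}

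\section{Upper bounds under LI}\label{sec:LI}

We finally show that the lower bound in Theorem~\ref{th:all} is sharp. Assume GRH and LI, fix $n\geq2$, and let $\cA$ consist of all the zeros. A tuple of zeros now has sum $0$ only if it is paired \cite[Lemma 8.1]{BF}. The series in \eqref{eq:explicit} converges absolutely, so the mean values of the powers of $(-1)^nM_n(t)$ are the moments of $H_n$. Here $m_n(\cA)=m_n^*$, and Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:centre}
m_n-m_n^*\ll_n\frac{\sigma^n}{\phi\log q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:all}, second part]
By \eqref{eq:centre} and Minkowski's inequality, it suffices to show that $\V_{s,n}(\cA)^{\frac1s}\ll_n\Delta_n(q,s)$. For $s\geq\phi\log q$ this follows from $H_n\ll_n(\log q)^n/\phi$.

Let $s\leq\phi\log q$. A paired array with no paired row is compatible with a matching whose components all have at least two vertices. If there are $c$ components, then there are $\frac N2-s+c$ free edges, so the compatible arrays have total weight at most $b_+^{N/2}\phi^{\frac N2-s+c}$. The number of such matchings is at most
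$$\frac1{c!}\sum_{\substack{k_1+\dots+k_c=s\\k_i\geq2}}\frac{s!}{k_1!\cdots k_c!}\prod_{i=1}^c(nk_i)^{\frac{nk_i}2}\leq\e^{O_n(s)}s^{s-c}s^{(s-2c)(\frac n2-1)},$$
where we used $\prod_ik_i^{k_i}\leq\prod_ik_i^2s^{k_i-2}\leq4^ss^{s-2c}$. Therefore
$$\V_{s,n}(\cA)\leq\e^{O_n(s)}\Big(\frac{b_+}\phi\Big)^{\frac N2}\frac1{\phi^s}\sum_{c\leq s/2}(s\phi)^c(s^{\frac n2})^{s-2c}\leq\e^{O_n(s)}\Delta_n(q,s)^s.\qedhere$$
\end{proof}

\end{document}
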